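\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Connection formulae from a single vector solution]{Connection formulae for the radial Toda equation from a single vector solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guest, Its, Kosmakov, Miyahara and Odoi which describes all real solutions of the radial Toda equation of type $A_2$ and connects their behavior at zero and at infinity. We follow one vector solution $y$ of the Lax pair along a real interval of the spectral parameter. At the endpoint of this interval the $x$-equation is a rotation, so $\bar y^Ty$ and $y^Ty$ do not depend on $x$. Euler's integral gives their values at $x=0$, one parabolic cylinder function gives their values at $x=\infty$, and equating the answers gives the connection formulae. No Stokes matrices, Riemann--Hilbert problems or loop group factorizations are used.
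\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Results}

The 2D periodic Toda equation of type $A_n$ is the system
\[
2(w_i)_{t\bar t}=e^{2(w_{i+1}-w_i)}-e^{2(w_i-w_{i-1})},\qquad w_{i+n+1}=w_i,
\]
for real functions on the punctured $t$-plane. Its Lax pair was found by Mikhailov \cite{Mik}. Reversing the sign of the right-hand side gives the tt*-Toda equation, studied for example in \cite{GIL}. For solutions which depend only on $x=|t|$ and satisfy $w_i+w_{n-i}=0$, one would like to read off the behavior at $x=\infty$ from the behavior at $x=0$.

For $n=1$ this is a classical problem for the third Painlev\'e equation; see \cite{IN}. For $n=2$ the only unknown is $w=w_0$, and it satisfies the \emph{radial Toda equation}
\begin{equation}\label{toda}
w''+\frac1x\,w'=2e^{-2w}-2e^{4w},
\end{equation}
also called the radial Tzitz\'eica or Bullough--Dodd equation. The purpose of this paper is to give a simple proof of the following result of Guest, Its, Kosmakov, Miyahara and Odoi \cite[Theorem 1.1]{GIKMO}.

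\begin{thm}\label{main}
Let $\gamma\in(-1/2,1)$ and $\rho\in\R$. Exactly one smooth real solution of \eqref{toda} on $(0,\infty)$ satisfies
\begin{equation}\label{zero}
w(x)=\gamma\ln x+\rho+o(1),\qquad x\to0,
\end{equation}
and every real solution of \eqref{toda} arises in this way. As $x\to\infty$,
\begin{equation}\label{infty}
w(x)=\frac{\sigma}{\sqrt x}\cos\Big(2\sqrt3\,x+\frac2{\sqrt3}\sigma^2\ln x+\psi\Big)+O\Big(\frac1x\Big).
\end{equation}
The parameters are related by the connection formulae
\begin{equation}\label{con}
\sigma^2=\frac{\sqrt3}2X,\qquad
\psi=X\ln(24\sqrt3)+\frac{3\pi}4+\alpha-\arg\Gamma(iX)\pmod{2\pi},
\end{equation}
where $\sigma>0$ and, with $\beta=(1-\gamma)/3$,
\begin{align}
X&=\frac1{2\pi}\ln\Big[\frac{q+q^{-1}}{8\cos\pi\beta\,\sin^2\pi\beta}+\frac1{4\sin^2\pi\beta}\Big],\label{X}\\
\alpha&=\arg\big[(q+q^{-1})\cos2\pi\beta+2\cos\pi\beta+i(q-q^{-1})\sin2\pi\beta\big],\label{alpha}\\
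q&=2(\gamma-1)^2e^{2\rho}\,3^{2(\gamma-1)}\,\frac{\Gamma(-\beta)\Gamma(-2\beta)}{\Gamma(\beta)\Gamma(2\beta)}.\label{q}
\end{align}
\end{thm}

One degenerate case is implicit in this statement. If $(\gamma,\rho)=(0,0)$, then $w\equiv0$, $q=1$ and $X=0$, so $\sigma=0$ and there is no phase. In every other case we show that $\sigma>0$ and that the bracket in \eqref{alpha} is nonzero.

The proof in \cite{GIKMO} first parametrizes the Stokes and connection matrices of a $3\times3$ linear system. At infinity it applies the Deift--Zhou method \cite{DZ} to a $3\times3$ Riemann--Hilbert problem, with a global parametrix and six local ones. At zero it uses the Iwasawa factorization and the Barnes integrals of \cite{GIL}. One step in showing that all real solutions satisfy \eqref{zero} is supplied by the sequel \cite{GIKMO2}. Earlier, Kitaev \cite{Kit} had expressed the behavior at infinity through monodromy data by the WKB method. Kitaev and Vartanian \cite{KV} solved the connection problem for a larger class of solutions, in other parameters, by WKB analysis of a $2\times2$ Lax pair.

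Our proof replaces the monodromy matrices by one vector. We construct a solution $y(x,\lambda)$ of the Lax pair by integrating a linear equation from $x=0$, where the initial value is explicit (Section \ref{s2}). At $\lambda=1$ the $x$-equation is real and skew-symmetric, so
\[
I=\bar y^Ty\qquad\text{and}\qquad J=y^Ty
\]
are constant. For large $x$ we follow $y$ along $0<\lambda\le1$. On this interval the system is real, which makes the error estimate a single application of Gronwall's inequality, and the only turning point is the endpoint. This gives $I$ and $J$ in terms of $\sigma,\psi$ (Section \ref{s3}). Their values in terms of $\gamma,\rho$ come directly from the construction (Section \ref{s4}). The forms \eqref{zero} and \eqref{infty} are derived beforehand from \eqref{toda} itself, so no inverse problem has to be solved. Beyond textbook analysis, the only facts we quote are the formulae \eqref{weber} for Weber's function. We treat only $n=2$; the Riemann--Hilbert method of \cite{GIKMO} was developed with general $n$ in view.

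Several of the ideas are borrowed. Evaluating first integrals of a Lax pair at both ends, with Weber's equation at a double turning point, is the isomonodromy method of \cite{IN,Kit}; a rigorous version based on uniform asymptotics is in \cite{BCLM}. Sinitsyn \cite{Sin} has recently followed a single state along a real spectral line, at a physical level of rigor, for a system of Painlev\'e II type. Our construction of $y$ is a radial form of Wu's observation \cite{Wu} that the potential of a harmonic map can be read off on $\bar t=0$. The equation for its initial value is, up to changes of variable, the auxiliary equation of \cite{GIL,GIKMO}, and we solve it by an integral of Givental's type \cite{Giv}. The choice of $I$ and $J$ was suggested by the Gram factorization of the connection matrix in \cite[Section 4.1]{GIKMO}. Lemma \ref{outer} is a Levinson-type estimate \cite{Lev}, and Appendix \ref{appB} is a standard normal form computation.

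\section{Direct Monodromy Problem}\label{s2}

We begin with the assertions of Theorem \ref{main} which do not need integrability. Put
\[
U(w)=2e^{-2w}+e^{4w}-3\ \ge0,\qquad h=(w')^2+U(w).
\]
Equation \eqref{toda} reads $(xw')'=-\frac x2U'(w)$, and it implies
\begin{equation}\label{energy}
h'=-\frac2x(w')^2,\qquad \big(x^2(h+3)\big)'=2x\,(2e^{-2w}+e^{4w}).
\end{equation}

\begin{prop}\label{real}
Every real local solution of \eqref{toda} extends smoothly to $(0,\infty)$. It satisfies \eqref{zero}, and $xw'\to\gamma$ as $x\to0$, for some $\gamma\in(-1/2,1)$ and $\rho\in\R$. Each such pair $(\gamma,\rho)$ occurs for exactly one solution.
\end{prop}

\begin{proof}
A bound on $h$ bounds $w$ and $w'$. By \eqref{energy}, $h$ is nonincreasing and $x^2(h+3)$ is increasing. So there is no blow-up in either direction inside $(0,\infty)$.

Since $x^2(h+3)$ is positive, \eqref{energy} also shows that $xe^{-2w}$ and $xe^{4w}$ are integrable at $0$. Hence $(xw')'$ is integrable, $xw'$ has a limit $\gamma$, and $w=(\gamma+o(1))\ln x$. Suppose $\gamma\ge1$. Near $0$ we then have $w<0$, so $xw'$ is increasing and $xw'\ge1$. Thus $w\le\ln x+C$, contradicting the integrability of $xe^{-2w}$. If $\gamma\le-1/2$, the same argument gives $w\ge-\frac12\ln x-C$, contradicting the integrability of $xe^{4w}$. Therefore $-1/2<\gamma<1$. It follows that $(xw')'=O(x^{\delta-1})$ for some $\delta>0$. Two integrations give \eqref{zero}.

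Now fix $(\gamma,\rho)$ and write $w=\gamma\ln x+\rho+\eta$. The only solution of $(x\eta')'=0$ which tends to zero at $0$ is $\eta=0$. So \eqref{toda} and \eqref{zero} together are equivalent to
\[
\eta(x)=2\int_0^x s\ln\frac xs\,\Big(s^{-2\gamma}e^{-2\rho-2\eta(s)}-s^{4\gamma}e^{4\rho+4\eta(s)}\Big)\,ds
\]
for $\eta$ continuous up to $0$. We have $\int_0^xs\ln(x/s)(s^{-2\gamma}+s^{4\gamma})\,ds=O(x^{2-2\gamma}+x^{2+4\gamma})$. Hence the right-hand side is a contraction of the unit ball of $C[0,x_0]$ for all small $x_0$. This gives existence and uniqueness.
\end{proof}

For the rest of the paper $w$ is the solution with data $(\gamma,\rho)$.

\subsection{Lax Pair}

Let $\omega=e^{2\pi i/3}$, $m=\diag(m_0,m_1,m_2)=\diag(1,0,-1)$, and
\[
\Pi=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
W=e^{-wm}\Pi e^{wm}=\begin{pmatrix}0&e^{-w}&0\\0&0&e^{-w}\\e^{2w}&0&0\end{pmatrix}.
\]
We also write
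\[
\one=(1,1,1)^T,\qquad v=\omega^{-m}\one=(\bar\omega,1,\omega)^T .
\]
The vectors $v,\bar v,\one$ are orthogonal for the Hermitian product and have length $\sqrt3$. They are eigenvectors of $\Pi^T=\Pi^{-1}$ with eigenvalues $\bar\omega,\omega,1$.

For $x,\lambda>0$ we use the Lax pair in the form
\begin{align}
y_x&=(\lambda^{-1}W^T-\lambda W)\,y,\label{Lx}\\
y_\lambda&=-x\lambda^{-2}L\,y,\qquad L=W^T-\lambda w'm+\lambda^2W.\label{Ll}
\end{align}
This is the pair of \cite{GIKMO} with $\zeta=-1/(x\lambda)$. The substitution
\begin{equation}\label{sub}
y(x,\lambda)=e^{wm}f(x,r),\qquad r=x/\lambda,
\end{equation}
turns it into the equivalent pair $f_x=\mathcal Af$, $rf_r=\mathcal Bf$, where
\[
\mathcal A=-\frac{2x}rN,\qquad \mathcal B=r\Pi^T-xw'm+\frac{x^2}rN,\qquad N=e^{-2wm}\Pi e^{2wm}.
\]
Since $N_x=-2w'[m,N]$ and $[N,\Pi^T]=(e^{-2w}-e^{4w})m$, equation \eqref{toda} gives
\begin{equation}\label{flat}
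r\mathcal A_r-\mathcal B_x+[\mathcal A,\mathcal B]=(xw')'m-2x[N,\Pi^T]=0 .
\end{equation}

The advantage of the second pair is that it extends to $x=0$. The nonzero entries of $N$ are $e^{-2w},e^{-2w},e^{4w}$. So, by Proposition \ref{real}, $\mathcal A$ is integrable at $x=0$, and $\mathcal B\to r\Pi^T-\gamma m$ as $x\to0$.

\subsection{Monodromy Data}

The limiting equation can be solved explicitly. Recall that $\beta=(1-\gamma)/3\in(0,1/2)$, and put
\[
(A_0,B_0)=(1-2\beta,1-\beta),\qquad(A_1,B_1)=(\beta,1-\beta),\qquad(A_2,B_2)=(\beta,2\beta).
\]

\begin{lem}\label{model}
The equation $ag'(a)=-(a\Pi^T+\gamma m)g(a)$ has a holomorphic solution in $\Re a>0$ such that, on the ray $\arg a=\pi/3$,
\[
e^ag(a)\to\one\quad(a\to\infty),\qquad a^{\gamma m}g(a)\to(c_0,c_1,c_2)^T\quad(a\to0),
\]
where $c_j=\frac1{2\pi}\,3^{1/2+\gamma m_j}\,\Gamma(A_j)\Gamma(B_j)$.
\end{lem}

The proof is in Appendix \ref{appA}. Set $f^0(r)=\omega^{-m}g(e^{i\pi/3}r)$ for $r>0$. Since $\omega^{-m}\Pi^T\omega^m=\omega\Pi^T$ and $-e^{i\pi/3}=\bar\omega$, we have
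\begin{equation}\label{f0}
rf^0_r=(r\Pi^T-\gamma m)f^0,\qquad f^0(r)=e^{\bar\omega r}(v+o(1))\quad(r\to\infty).
\end{equation}
We define $f$ by the initial value problem
\begin{equation}\label{fdef}
f_x=\mathcal Af,\qquad f(0,r)=f^0(r),
\end{equation}
and then define $y$ by \eqref{sub}.

\begin{prop}\label{y}
The vector $y$ satisfies \eqref{Lx} and \eqref{Ll}. For each fixed $x>0$,
\begin{equation}\label{ynorm}
y(x,\lambda)=e^{\bar\omega x/\lambda}\big(e^{wm}v+o(1)\big),\qquad\lambda\to0 .
\end{equation}
\end{prop}

\begin{proof}
The coefficient $\mathcal A$ is $1/r$ times a matrix function of $x$ which is integrable at $0$. So $f$ exists, and $f$ and $f_r$ are continuous up to $x=0$. By \eqref{flat}, the vector $rf_r-\mathcal Bf$ solves the same $x$-equation as $f$. By \eqref{f0} it vanishes at $x=0$, hence everywhere. This proves the first claim. For fixed $x$ we have $\int_0^x\|\mathcal A\|=O(1/r)$, so Gronwall's inequality gives $|f(x,r)-f^0(r)|=O(1/r)|f^0(r)|$ as $r\to\infty$. Now \eqref{ynorm} follows from \eqref{f0}.
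\end{proof}

At $\lambda=1$ the coefficient of \eqref{Lx} is the real skew-symmetric matrix $W^T-W$. Therefore the two numbers
\begin{equation}\label{IJ}
I=\overline{y(x,1)}^{\,T}y(x,1),\qquad J=y(x,1)^Ty(x,1)
\end{equation}
\emph{do not depend on $x$}. They are all the monodromy data we need.

\section{Asymptotics near \texorpdfstring{$x=\infty$}{x = infinity}}\label{s3}

In this section $w\not\equiv0$. Implied constants may depend on $w$.

\begin{prop}\label{form}
There are $\sigma>0$ and $\psi\in\R$ such that, with
\[
\nu=\frac{2\sigma^2}{\sqrt3},\qquad\vartheta(x)=2\sqrt3\,x+\nu\ln x+\psi,
\]
we have, as $x\to\infty$,
\[
w-\frac{i\,w'}{2\sqrt3}=\frac{\sigma}{\sqrt x}\,e^{i\vartheta(x)}+O\Big(\frac1x\Big),\qquad xh=6\sqrt3\,\nu+O(x^{-1/2}).
\]
\end{prop}

The proof, which uses only \eqref{toda}, is in Appendix \ref{appB}. The real part of the first formula is \eqref{infty}. It remains to express $I$ and $J$ through $\nu$ and $\psi$. We do so by solving \eqref{Ll} on $0<\lambda\le1$ for large $x$. Write $\eps=x^{-1/2}$.

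\subsection{Away from the Turning Point}

Let
\[
\Phi(\lambda)=x\Big(\frac{\bar\omega}\lambda-\omega\lambda\Big)+i\nu\ln R(\lambda),\qquad
R(\lambda)=\frac{(1-\lambda)(1+\bar\omega\lambda)}{(1+\lambda)(1-\bar\omega\lambda)},
\]
where $\ln R$ is continuous on $[0,1)$ and vanishes at $0$.

\begin{lem}\label{outer}
There is a constant $T_0$ such that, uniformly for large $x$ and $0<\lambda\le1-2T_0\eps$,
\[
y(x,\lambda)=e^{\Phi(\lambda)}\Big(v+O\Big(\frac\eps{1-\lambda}\Big)\Big).
\]
\end{lem}

\begin{proof}
\emph{Eigenvectors.} For complex $|\lambda|\le1$ we have $L=L_0+O(\eps)$, where $L_0=\Pi^T+\lambda^2\Pi$. The matrix $L_0$ has the orthogonal eigenvectors $v,\bar v,\one$, with eigenvalues
\[
\ell_1=\bar\omega+\omega\lambda^2,\qquad\ell_2=\omega+\bar\omega\lambda^2,\qquad\ell_3=1+\lambda^2 .
\]
Any two of these are at least $\sqrt3(1-|\lambda|)$ apart. Take $T_0$ large and $|\lambda|\le1-T_0\eps$. Then $L$ has simple eigenvalues $\mu_j=\ell_j+O(\eps)$. Its spectral projections are resolvent integrals over the circles of radius $(1-|\lambda|)/2$ about the $\ell_j$. They are therefore holomorphic in $\lambda$ and differ from those of $L_0$ by $O(\eps/(1-|\lambda|))$. Applying them to $v,\bar v,\one$ respectively, we get a holomorphic matrix of eigenvectors
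\[
P(\lambda)=(v,\bar v,\one)+O\Big(\frac\eps{1-|\lambda|}\Big)
\]
with bounded inverse. From now on let $0\le\lambda\le1-2T_0\eps$. Cauchy's estimate on the disc of radius $(1-\lambda)/2$ about $\lambda$ gives $P_\lambda=O(\eps(1-\lambda)^{-2})$. Since $L$ is now real, $\mu_2=\bar\mu_1$. Also $\Re(\ell_3-\ell_1)\ge3/2$. Hence
\begin{equation}\label{order}
\Re(\mu_j-\mu_1)\ge0,\qquad j=2,3.
\end{equation}

\emph{The eigenvalue $\mu_1$.} The characteristic polynomial of $L$ involves $w$ only through $h$:
\[
\det(\mu-L)=\mu^3-(3+h)\lambda^2\mu-1-\lambda^6=\prod_{j=1}^3(\mu-\ell_j)-h\lambda^2\mu .
\]
We have $(\ell_1-\ell_2)(\ell_1-\ell_3)=3(\ell_1^2-\lambda^2)$, and this is comparable to $1-\lambda$ in modulus. Using $\mu_1=\ell_1+O(\eps)$ and $xh=6\sqrt3\nu+O(\eps)$, we get
\[
\frac x{\lambda^2}(\mu_1-\ell_1)=\frac{xh\,\mu_1}{(\mu_1-\ell_2)(\mu_1-\ell_3)}
=\frac{2\sqrt3\,\nu\,\ell_1}{\ell_1^2-\lambda^2}+O\Big(\frac\eps{(1-\lambda)^2}\Big).
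\]
On the other hand $\ell_1^2-\lambda^2=\omega(1-\lambda^2)(1-\omega\lambda^2)$, so
\[
(\ln R)_\lambda=-\frac2{1-\lambda^2}+\frac{2\bar\omega}{1-\omega\lambda^2}=\frac{2\sqrt3\,i\,\ell_1}{\ell_1^2-\lambda^2}.
\]
Therefore $\Phi_\lambda=-x\lambda^{-2}\mu_1+O(\eps(1-\lambda)^{-2})$.

\emph{The estimate.} By the above and \eqref{Ll}, the vector $\chi=e^{-\Phi}P^{-1}y$ satisfies
\[
\chi_\lambda=\Big[-\frac x{\lambda^2}\diag(0,\mu_2-\mu_1,\mu_3-\mu_1)+O\Big(\frac\eps{(1-\lambda)^2}\Big)\Big]\chi .
\]
By \eqref{ynorm}, $\chi$ tends to $\chi_0=P(0)^{-1}e^{wm}v$ as $\lambda\to0$. Now $e^{wm}v$ is an eigenvector of $L(0)=e^{wm}\Pi^Te^{-wm}$ for the eigenvalue $\mu_1(0)=\bar\omega$. So $\chi_0=(1+O(\eps))\e_1$ is a multiple of the first coordinate vector $\e_1$. The diagonal term thus annihilates $\chi_0$, and by \eqref{order} its entries have nonpositive real part. It follows that
\[
\frac d{d\lambda}|\chi-\chi_0|\le\frac{C\eps}{(1-\lambda)^2}\,|\chi|
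\]
almost everywhere. Gronwall's inequality gives $\chi=\e_1+O(\eps/(1-\lambda))$, which proves the lemma.
\end{proof}

\subsection{Near the Turning Point}

We use the following properties of Weber's function $D_p$. They are formulae 12.8.2, 12.8.3, 12.9.1 and 12.2.6 of \cite{DLMF}, in the notation of 12.2.5 there:
\begin{equation}\label{weber}
\begin{gathered}
D_p'(z)=-\tfrac z2D_p(z)+pD_{p-1}(z),\qquad D_{p-1}'(z)=\tfrac z2D_{p-1}(z)-D_p(z),\\
D_p(z)=z^pe^{-z^2/4}\big(1+O(z^{-2})\big)\quad(z\to\infty,\ \arg z=\tfrac\pi4),\qquad
D_p(0)=\frac{2^{p/2}\sqrt\pi}{\Gamma\big(\frac{1-p}2\big)} .
\end{gathered}
\end{equation}
Put $k=12^{1/4}e^{i\pi/4}$, so that $k^2=2\sqrt3\,i$ and $2\sigma/k=\sqrt\nu\,e^{-i\pi/4}$. By \eqref{weber}, the vector
\[
\Xi(\tau)=\begin{pmatrix}D_{i\nu}(k\tau)\\-\sqrt\nu\,e^{-i\pi/4}D_{i\nu-1}(k\tau)\end{pmatrix}
\qquad\text{solves}\qquad
\Xi_\tau=\begin{pmatrix}-i\sqrt3\,\tau&2\sigma\\2\sigma&i\sqrt3\,\tau\end{pmatrix}\Xi ,
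\]
and
\begin{equation}\label{Xiinf}
\Xi(\tau)=k^{i\nu}\tau^{i\nu}e^{-i\sqrt3\tau^2/2}\big(\e_1+O(1/\tau)\big),\qquad\tau\to+\infty .
\end{equation}
The vector $(\bar\Xi_2,\bar\Xi_1)^T$ solves the same system. Let $F(\tau)$ be the matrix with these two solutions as columns. By \eqref{Xiinf}, $F$ is bounded on $[0,\infty)$. The system has trace zero, so $\det F$ is the constant $|k^{i\nu}|^2\neq0$. Hence $F^{-1}$ is bounded too.

Since $I$ and $J$ are constant, we may let $x\to\infty$ along any sequence. We choose $x_n$ with $\vartheta(x_n)=4\pi n$. At these points Proposition \ref{form} gives
\begin{equation}\label{seq}
w=\sigma\eps+O(\eps^2),\qquad w'=O(\eps^2),\qquad e^{-i\sqrt3x}x^{-i\nu/2}=e^{i\psi/2}.
\end{equation}

\begin{lem}\label{inner}
As $n\to\infty$,
\[
y(x_n,1)\to\Lambda\big(\Xi_1(0)\,v+\Xi_2(0)\,\bar v\big),\qquad\text{where}\quad\Lambda=e^{i\psi/2+3\pi\nu/4}\,12^{-3i\nu/4}.
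\]
\end{lem}

\begin{proof}
Fix $T\ge2T_0$ and let $x=x_n$. Below, $o(1)$ refers to $n\to\infty$ with $T$ fixed, and only the constants in $O_T$ may depend on $T$. For $0\le\tau\le T$ put $\lambda=1-\eps\tau$, and define $\xi(\tau)$ by
\[
e^{x(\lambda^{-1}-\lambda)/2}\,y=\xi_1v+\xi_2\bar v+\xi_3\one .
\]
By \eqref{Ll}, the left-hand side satisfies the linear equation in $\tau$ with coefficient
\[
\frac1{\eps\lambda^2}\Big(L+\frac{1+\lambda^2}2\Big).
\]
By \eqref{seq}, $L=L_0+\sigma\eps S+O_T(\eps^2)$, where
\[
S=\begin{pmatrix}0&-1&2\\-1&0&-1\\2&-1&0\end{pmatrix},\qquad Sv=2\bar v-\one,\qquad S\one=-v-\bar v .
\]
Also $\ell_{1,2}+\frac12(1+\lambda^2)=\mp\frac{i\sqrt3}2(1-\lambda^2)$. Therefore
\begin{equation}\label{xi}
\xi_\tau=\left[\begin{pmatrix}-i\sqrt3\,\tau&2\sigma&-\sigma\\2\sigma&i\sqrt3\,\tau&-\sigma\\-\sigma&-\sigma&3\eps^{-1}+3\tau\end{pmatrix}+O_T(\eps)\right]\xi .
\end{equation}

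Lemma \ref{outer} gives the value at $\tau=T$. Since $1+\bar\omega=e^{-i\pi/3}$ and $1-\bar\omega=\sqrt3e^{i\pi/6}$, at this point
\[
\Phi+\frac x2(\lambda^{-1}-\lambda)=-i\sqrt3\,x-\frac{i\sqrt3}2T^2+i\nu\Big(\ln\frac{\eps T}{\sqrt{12}}-\frac{i\pi}2\Big)+o(1).
\]
We have $k^{i\nu}=12^{i\nu/4}e^{-\pi\nu/4}$. So, by \eqref{seq}, the exponential of this quantity tends to $\Lambda k^{i\nu}T^{i\nu}e^{-i\sqrt3T^2/2}$. Thus $\xi(T)$ is bounded, and by \eqref{Xiinf} the vector $\hat\xi=(\xi_1,\xi_2)^T$ satisfies
\begin{equation}\label{match}
\hat\xi(T)=\Lambda\,\Xi(T)+O(1/T)+o(1).
\end{equation}

Now integrate \eqref{xi} from $T$ down to $0$. The Hermitian part of the coefficient is bounded below independently of $n$, so $\xi=O_T(1)$ on $[0,T]$. The third row then reads $(\xi_3)_\tau=3\eps^{-1}\xi_3+O_T(1)$, which gives
\[
\xi_3(\tau)=O_T\big(e^{-3(T-\tau)/\eps}+\eps\big).
\]
Hence $\xi_3(0)=o(1)$ and $\int_0^T|\xi_3|\,d\tau=o(1)$. The first two rows give $(F^{-1}\hat\xi)_\tau=O_T(|\xi_3|+\eps)$. Using \eqref{match} and the boundedness of $F^{-1}$, we obtain
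\[
F(0)^{-1}\hat\xi(0)=F(T)^{-1}\hat\xi(T)+o(1)=\Lambda\e_1+O(1/T)+o(1).
\]
The left-hand side does not depend on $T$. Letting $n\to\infty$ and then $T\to\infty$ gives $\hat\xi(0)\to\Lambda\Xi(0)$.
\end{proof}

\begin{thm}\label{atinfty}
For $w\not\equiv0$,
\begin{equation}\label{IJinf}
I=3e^{2\pi\nu},\qquad
J=\frac{3\sqrt{2\pi}\,e^{3\pi\nu/2}}{\sqrt\nu\;\Gamma(-i\nu)}\,\exp i\Big(\psi-\frac{3\pi}4-\nu\ln(24\sqrt3)\Big).
\end{equation}
\end{thm}

\begin{proof}
We have $v^Tv=0$ and $v^T\bar v=3$. So Lemma \ref{inner} gives
\[
I=3|\Lambda|^2\big(|\Xi_1(0)|^2+|\Xi_2(0)|^2\big),\qquad J=6\Lambda^2\,\Xi_1(0)\,\Xi_2(0).
\]
By \eqref{weber} and the reflection and duplication formulae for $\Gamma$,
\[
|\Xi_1(0)|^2=\cosh\frac{\pi\nu}2,\qquad|\Xi_2(0)|^2=\sinh\frac{\pi\nu}2,\qquad
D_{i\nu}(0)D_{i\nu-1}(0)=\frac{\sqrt{\pi/2}}{\Gamma(1-i\nu)} .
\]
Substitute these, using $\Gamma(1-i\nu)=-i\nu\Gamma(-i\nu)$ and $12^{3/2}=24\sqrt3$.
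\end{proof}

\section{Asymptotics near \texorpdfstring{$x=0$}{x = 0} and Connection Formulae}\label{s4}

\subsection{The Monodromy Data at \texorpdfstring{$x=0$}{x = 0}}

\begin{thm}\label{atzero}
Let $q$ be as in \eqref{q}, and let $K=3/(8\cos\pi\beta\,\sin^2\pi\beta)>0$. Then
\begin{equation}\label{IJzero}
I=K\big(q+2\cos\pi\beta+q^{-1}\big),\qquad
J=K\big(qe^{2\pi i\beta}+2\cos\pi\beta+q^{-1}e^{-2\pi i\beta}\big).
\end{equation}
\end{thm}

\begin{proof}
At $\lambda=1$ we have $r=x$. By \eqref{fdef}, the function $s\mapsto r^{\gamma m}f(s,r)$ satisfies a linear equation on $0\le s\le r$. The nonzero entries of its coefficient are $-2sr^{\gamma-1}e^{-2w(s)}$ and $-2sr^{-2\gamma-1}e^{4w(s)}$. By \eqref{zero}, their integrals over $[0,r]$ are $O(r^{1-\gamma})$ and $O(r^{1+2\gamma})$, and both tend to $0$ with $r$. By Gronwall's inequality, $r^{\gamma m}f(r,r)$ has the same limit as $r^{\gamma m}f^0(r)$ when $r\to0$. Lemma \ref{model} gives this limit, and $e^{wm}x^{-\gamma m}\to e^{\rho m}$. Hence
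\[
\lim_{x\to0}y(x,1)=e^{-i\pi(1-\beta)m}\,(b_0,b_1,b_2)^T,\qquad b_j=e^{\rho m_j}c_j>0 .
\]
So $I=b_0^2+b_1^2+b_2^2$ and $J=e^{2\pi i\beta}b_0^2+b_1^2+e^{-2\pi i\beta}b_2^2$. The reflection formula gives
\[
b_0b_2=\frac3{4\sin\pi\beta\,\sin2\pi\beta}=K,\qquad b_1^2=\frac3{4\sin^2\pi\beta}=2K\cos\pi\beta ,
\]
while $\Gamma(1-s)=-s\Gamma(-s)$ gives
\[
\frac{b_0}{b_2}=e^{2\rho}\,3^{2\gamma}\,\frac{\Gamma(1-\beta)\Gamma(1-2\beta)}{\Gamma(\beta)\Gamma(2\beta)}=q .
\]
Thus $b_0^2=Kq$ and $b_2^2=K/q$, and \eqref{IJzero} follows.
\end{proof}

\subsection{Connection Formulae}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{real} gives existence, uniqueness and smoothness, and shows that every real solution is obtained. The case $(\gamma,\rho)=(0,0)$ was discussed in the introduction. In every other case $w\not\equiv0$, and Proposition \ref{form} gives \eqref{infty} with $\sigma>0$.

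Now compare \eqref{IJinf} with \eqref{IJzero}. By \eqref{X} and \eqref{IJzero} we have $I=3e^{2\pi X}$. Hence $\nu=X$, which is the first formula in \eqref{con}. By \eqref{IJinf}, $J\ne0$. By \eqref{IJzero}, $J/K$ is the bracket in \eqref{alpha}. Taking arguments gives
\[
\alpha=\psi-\frac{3\pi}4-X\ln(24\sqrt3)+\arg\Gamma(iX)\pmod{2\pi},
\]
which is the second formula in \eqref{con}.
\end{proof}

\begin{rem}
We did not use $|J|$, so it provides a check: each of \eqref{IJinf} and \eqref{IJzero} separately gives $|J|^2=I(I-3)$. Comparing \eqref{IJzero} with \cite[Section 4.2]{GIKMO} shows that $I=9A^{\R}$ and $J=9\omega B$ in the notation used there. The identity is then their relation $(A^\R)^2-\frac13A^\R=|B|^2$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{model}}\label{appA}

Indices are taken modulo $3$. On the surface $\{t_0t_1t_2=1,\ t_j>0\}$ use the measure $dt=dt_0\,dt_1/(t_0t_1)$, which is invariant under permutations of the $t_j$. Put $\theta_j=t_{j-1}^{A_j}t_{j+1}^{B_j}$. From the definition of $A_j$ and $B_j$,
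\[
A_j+B_j=1+\gamma m_j,\qquad t_j\theta_j=\theta_{j-1}.
\]
For $\Re a>0$ define
\[
\langle G\rangle=\frac a{2\pi\sqrt3}\int e^{-a(t_0+t_1+t_2)/3}\,G\,dt,\qquad g_j(a)=\langle\theta_j\rangle .
\]

\emph{The equation.} Take $t_{j-1},t_{j+1}$ as coordinates. Integration by parts in each of them gives
\[
A_jg_j=\tfrac a3\langle(t_{j-1}-t_j)\theta_j\rangle,\qquad B_jg_j=\tfrac a3\langle(t_{j+1}-t_j)\theta_j\rangle .
\]
Therefore
\[
ag_j'=g_j-\tfrac a3\langle(t_0+t_1+t_2)\theta_j\rangle=(1-A_j-B_j)g_j-a\langle t_j\theta_j\rangle=-\gamma m_jg_j-ag_{j-1}.
\]
This is the required equation, because $(\Pi^Tg)_j=g_{j-1}$.

\emph{The limit $a\to\infty$.} Put $t_0=e^{s_0}$, $t_1=e^{s_1}$. Then $t_0+t_1+t_2-3$ equals $s_0^2+s_0s_1+s_1^2+O(|s|^3)$ near $s=0$, and it is at least $\delta|s|^2$ everywhere for some $\delta>0$. Also $\theta_j=e^{O(|s|)}$. Rescale $s$ by $|a|^{-1/2}$. Since $\Re a=|a|/2$ on the ray, dominated convergence gives
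\[
e^ag_j(a)\sim\frac a{2\pi\sqrt3}\int_{\R^2}e^{-a(s_0^2+s_0s_1+s_1^2)/3}\,ds_0\,ds_1=1 .
\]

\emph{The limit $a\to0$.} Put $u_\pm=at_{j\pm1}/3$. These variables run over the ray $\arg u_\pm=\pi/3$, and
\[
a^{\gamma m_j}g_j(a)=\frac{3^{1/2+\gamma m_j}}{2\pi}\iint e^{-u_--u_+}\,e^{-a^3/(27u_-u_+)}\,u_-^{A_j-1}u_+^{B_j-1}\,du_-\,du_+ .
\]
The second exponential equals $e^{-at_j/3}$, so its modulus is at most $1$. It tends to $1$ as $a\to0$ with $u_\pm$ fixed. Since $A_j,B_j>0$, the integral tends to $\Gamma(A_j)\Gamma(B_j)$. \qed

\section{Proof of Proposition \ref{form}}\label{appB}

\emph{Decay of the energy.} Since $w\not\equiv0$, we have $h>0$ everywhere. By \eqref{energy}, $w$ is bounded on $[1,\infty)$. On this range of values, $U(w)$ and $wU'(w)$ are both comparable to $w^2$, and $\frac12wU'=U+O(|w|^3)$. The function $E=h+ww'/x=h\,(1+O(1/x))$ satisfies
\[
E'=-\frac{(w')^2+\frac12wU'}x-\frac{2ww'}{x^2}.
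\]
First, this gives $E'\le-\delta E/x$ for large $x$ and some $\delta>0$, so $E=O(x^{-\delta})$. Next, it gives $(\ln(xE))'=O(E^{1/2}x^{-1}+x^{-2})$, which is now integrable. Hence $xh$ has a finite positive limit.

\emph{Normal form.} Put $\kappa=2\sqrt3$, $u=\sqrt x\,w$ and $z=u-iu'/\kappa$. By the first step $z$ is bounded, and $u'=\sqrt x\,w'+O(1/x)$. We have $2e^{4w}-2e^{-2w}=12(w+w^2+2w^3)+O(w^4)$, so \eqref{toda} becomes
\[
z'=i\kappa\big(z+x^{-1/2}u^2+2x^{-1}u^3\big)+O(x^{-3/2}),\qquad u=\tfrac12(z+\bar z).
\]
Define $Z=z+x^{-1/2}Q+x^{-1}V$, where
\[
Q=-\tfrac14z^2+\tfrac12z\bar z+\tfrac1{12}\bar z^2,\qquad V=\tfrac13z\bar z^2+\tfrac1{12}\bar z^3 .
\]
With $\mathcal D=z\partial_z-\bar z\partial_{\bar z}-1$, differentiation gives
\[
\frac{Z'}{i\kappa}-Z=\frac{u^2+\mathcal DQ}{\sqrt x}+\frac{2u^3+u^2(Q_z-Q_{\bar z})+\mathcal DV}{x}+O(x^{-3/2}).
\]
Here $\mathcal DQ=-u^2$, $Q_z-Q_{\bar z}=-z+\frac13\bar z$ and $\mathcal DV=-\frac23z\bar z^2-\frac13\bar z^3$. So the first numerator vanishes and the second equals $\frac13|z|^2z$. Thus
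\[
Z'=i\kappa\Big(1+\frac{|Z|^2}{3x}\Big)Z+O(x^{-3/2}).
\]

It follows that $(|Z|^2)'=O(x^{-3/2})$, so $|Z|^2=\sigma^2+O(x^{-1/2})$ for some $\sigma\ge0$. With $\nu=\kappa\sigma^2/3=2\sigma^2/\sqrt3$, the derivative of $Ze^{-i(\kappa x+\nu\ln x)}$ is then $O(x^{-3/2})$. This function therefore equals $\sigma e^{i\psi}+O(x^{-1/2})$ for some real $\psi$. Since $z=Z+O(x^{-1/2})$, this is the first formula of the proposition. Finally,
\[
xh=12|z|^2+O(x^{-1/2})=12\sigma^2+O(x^{-1/2}).
\]
This is the second formula, and the first step shows that $\sigma>0$. \qed

\end{document}
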